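\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Sakai surfaces and Dirichlet domains]{Generalised Cone Conjecture on Sakai surfaces:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

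\begin{abstract}
We give a short proof of the theorem of Lazi\'c, Stenger and Xie that the Cremona isometries of a generic Sakai surface act on its effective nef cone with a rational polyhedral fundamental domain. The proof is a nearest point argument in a Euclidean space, and it needs neither root systems nor the classification of Sakai surfaces. The same method gives a short proof of their theorem that the statement fails on every non-generic Sakai surface.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The purpose of this paper is to give a short proof of the following result of Lazi\'c, Stenger and Xie \cite[Theorem C]{LSX26b}.

\begin{thmA}\label{thm:generic}
On a generic Sakai surface $X$ with anticanonical divisor $D$, the group $\Cr(X,D)$ acts on $\Nef^e(X)$ with a rational polyhedral fundamental domain.
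\end{thmA}

Sakai surfaces are certain rational surfaces with ${-}K_X$ nef and $K_X^2=0$, and $\Cr(X,D)$ consists of the isometries of $N^1(X)$ which preserve the effective cone and fix the class of each component of $D$; see Definitions \ref{dfn:sakai} and \ref{dfn:cremona}. The Generalised Cone Conjecture in dimension two was reduced to Theorem \ref{thm:generic} in \cite[Theorem B]{LSX26a}. That reduction, which we do not revisit, uses only the statement of Theorem \ref{thm:generic}.

The proof in \cite{LSX26b} is the only previous one of which we are aware. It starts from the classification of the surfaces and the computation of the groups $\Cr(X,D)$ in \cite{Sak01}, and it intersects the nef cone with Weyl chambers of suitable root data. In three cases the group is not generated by reflections, and these require auxiliary reflection groups and explicit matrix computations. Our proof treats all types at once and does not compute the group. Its inputs are Riemann--Roch, the Hodge index theorem, the description of extremal rays on surfaces, and the Minkowski--Weyl theorem.

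Here is the idea. Let $\delta=[{-}K_X]$. The affine hyperplane $\{x\cdot\delta=1\}$, taken modulo $\R\delta$, is a Euclidean space. Among classes $s$ in this hyperplane with a fixed self-intersection, those which minimise $x\cdot s$ are those nearest to $x$. Hence, over a bounded region, only finitely many $(-1)$-classes are needed to test nefness, and only finitely many points of an orbit are needed to test membership in a Dirichlet domain. It remains to see that the Dirichlet domain in the nef cone lies over a bounded region. In the directions of the components of $D$ this is forced by nefness, and in the orthogonal directions $\Cr(X,D)$ contains a full lattice of translations.

The ingredients have a long history. The closest model is Totaro's proof of the Cone Conjecture for rational elliptic surfaces \cite{Tot08,Tot10}, where the Mordell--Weil group plays the role of our translations. Dirichlet domains are a standard tool in the subject \cite{Ste85,Tot10,Loo14}. The translations are the Eichler transvections, see \cite[\S6.5]{Kac90}; they appear in \cite{Sak01}, and they are used in \cite{LSX26b} to parametrise $(-1)$-classes. Reading intersection numbers as Euclidean distances is familiar from the theory of Lorentzian lattices \cite{Con83}. Fundamental domains for groups of translations are also constructed, for the relative Cone Conjecture, in \cite{Rel26}. Before \cite{LSX26b}, statements like Theorem \ref{thm:generic} were known for very general Looijenga pairs \cite{Li25} and for the blowup of $\pr^2$ at nine very general points; the introduction of \cite{LSX26a} surveys these results.

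The Euclidean picture also shows why genericity is needed. The following was proved for one surface in \cite[Theorem D]{LSX26b} and in general in \cite[Theorem D]{LSX26c}, in both cases for rational polyhedral fundamental domains. We give a short proof in Section \ref{sec:nongeneric}.

\begin{thmA}\label{thm:nongeneric}
Let $X$ be a Sakai surface which is not generic, and let $G$ be a group of linear isometries of $N^1(X)_\R$ preserving $\Eff(X)$. Then $\Nef^e(X)$ is not the union of the $G$-translates of a polyhedral cone. In particular, the action of $G$ on $\Nef^e(X)$ has no rational polyhedral fundamental domain.
\end{thmA}

\section{Preliminaries}

All surfaces are smooth and projective over $\C$, and we use the same symbol for a divisor and for its numerical class. The nef, effective and pseudoeffective cones in $N^1(X)_\R$ are $\Nef(X)$, $\Eff(X)$ and $\overline{\Eff}(X)$, and $\Nef^e(X)\coloneqq\Nef(X)\cap\Eff(X)$. For $k\in\{1,2\}$, a \emph{$(-k)$-curve} is an irreducible curve $C$ with $C^2={-}k$ and $K_X\cdot C=k-2$.

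\subsection{Sakai surfaces}

We follow the terminology of \cite{LSX26b}.

\begin{dfn}\label{dfn:sakai}
A rational surface $X$ is a \emph{Sakai surface} if $\kappa(X,{-}K_X)=0$ and there is a divisor $D=\sum n_iD_i\in|{-}K_X|$ whose prime components $D_i$ satisfy $D\cdot D_i=0$. A $(-2)$-curve on $X$ is \emph{internal} if it is disjoint from $D$, and $X$ is \emph{generic} if it has no internal $(-2)$-curves.
\end{dfn}

A $(-2)$-curve $C$ on $X$ has $D\cdot C=0$, so it is either internal or one of the $D_i$. The following notation is in force for the rest of the paper.

\begin{notation}
Let $X$ be a Sakai surface with $D=\sum n_iD_i$ as above. We set $N\coloneqq N^1(X)$, $V\coloneqq N^1(X)_\R$, $\delta\coloneqq[D]$, and
\begin{align*}
H&\coloneqq\{x\in V\mid x\cdot\delta=1\},\\
\M&\coloneqq\{e\in N\cap H\mid e^2={-}1\},\\
L&\coloneqq\{\alpha\in N\mid \alpha\cdot D_i=0\text{ for all }i\}\subseteq\delta^\perp.
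\end{align*}
\end{notation}

The class $\delta$ is nef and $\delta^2=0$. Thus $X$ has Picard rank $10$ by Noether's formula, so it contains a $(-1)$-curve; we fix the class $e_0\in\M$ of one. The Hodge index theorem gives
\begin{equation}\label{eq:hodge}
v^2\leq0\ \text{ for }v\in\delta^\perp,\quad\text{with equality if and only if }v\in\R\delta.
\end{equation}
Since nef classes have non-negative square, it follows that
\begin{equation}\label{eq:boundary}
\Nef(X)\cap\delta^\perp=\R_{\geq0}\delta.
\end{equation}
Every other nef class has a positive multiple in $H$.

\subsection{Cremona isometries and fundamental domains}

\begin{dfn}\label{dfn:cremona}
The group $\Cr(X)$ of \emph{Cremona isometries} consists of those $g\in\GL(V)$ which preserve the intersection form and satisfy $g(N)=N$, $g(\delta)=\delta$ and $g\big(\Eff(X)\big)=\Eff(X)$. Its subgroup $\Cr(X,D)$ consists of the elements fixing the class of each $D_i$.
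\end{dfn}

These groups preserve $H$, and by duality they preserve $\Nef(X)$.

A cone in $V$ is \emph{polyhedral} if it is spanned by finitely many vectors, and \emph{rational polyhedral} if they can be chosen in $N$. If a group $G\subseteq\GL(V)$ preserves a cone $\mathcal C$, a \emph{fundamental domain} is a convex cone $\Pi$ such that $\mathcal C=\bigcup_{g\in G}g(\Pi)$, and such that $\Pi$ and $g(\Pi)$ have disjoint interiors for $g\neq1$.

\subsection{Standard results}

A \emph{rational polyhedron} is a subset of $V$ defined by finitely many non-strict affine-linear inequalities with rational coefficients. We use three textbook facts.
\begin{enumerate}[\normalfont (F1)]
\item On a surface, the extremal rays of the pseudoeffective cone spanned by classes of negative square are precisely the rays spanned by irreducible curves of negative square \cite[Lemma 6.2]{Deb01}.
\item On a surface of Picard rank at least $3$, every extremal ray of the pseudoeffective cone on which the canonical class is negative is spanned by a $(-1)$-curve \cite[Theorems 1.24 and 1.28]{KM98}.
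\item A non-empty rational polyhedron has the form $P+\mathcal C$, where $P$ is the convex hull of finitely many rational points and $\mathcal C$ is a rational polyhedral cone. This is the Minkowski--Weyl theorem \cite[\S7.2]{Sch86}.
\end{enumerate}

\section{Cones of divisors and translations}

In this section we describe the effective cone and use the description to produce Cremona isometries. The first lemma is known, see \cite[Lemmas 3.2 and 4.1]{LH05} and \cite[Lemma 5.1]{LSX26b}; we include a proof.

\begin{lem}\label{lem:cones}
Let $X$ be a Sakai surface. Then:
\begin{enumerate}[\normalfont (a)]
\item $\Eff(X)$ is closed, and it is spanned by $\delta$, the $(-1)$-curves and the $(-2)$-curves; in particular, $\Nef^e(X)=\Nef(X)$,
\item if $X$ is generic, then $\Eff(X)$ is spanned by $\M$ and the classes $D_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The cone $\overline{\Eff}(X)$ is closed and contains no lines, so it is spanned by its extremal rays. Let $\R_{\geq0}z$ be an extremal ray different from $\R_{\geq0}\delta$. If $z\cdot\delta>0$, then the ray is spanned by a $(-1)$-curve by (F2). Otherwise $z\cdot\delta=0$, and $z^2<0$ by \eqref{eq:hodge}. Then by (F1) the ray is spanned by an irreducible curve, which is a $(-2)$-curve by adjunction. All these generators are effective, and (a) follows.

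Let $e\in\M$. Then $\chi(X,e)=1$ by Riemann--Roch, and $h^2(X,e)=h^0(X,K_X-e)=0$ because $(K_X-e)\cdot\delta<0$. Hence $\M\subseteq\Eff(X)$. Now (b) follows from (a), since $\delta=\sum n_iD_i$ and since on a generic surface every $(-2)$-curve is one of the $D_i$.
\end{proof}

For $\alpha\in L$, define the linear map $t_\alpha\colon V\to V$ by
\begin{equation}\label{eq:translation}
t_\alpha(x)\coloneqq x+(x\cdot\delta)\alpha-\big(x\cdot\alpha+\tfrac12\alpha^2(x\cdot\delta)\big)\delta.
\end{equation}
Modulo $\R\delta$, it acts on $H$ as the translation by $\alpha$.

\begin{lem}\label{lem:translations}
If $X$ is generic, then $t_\alpha\in\Cr(X,D)$ for every $\alpha\in L$.
\end{lem}

\begin{proof}
Expanding the square and using $\alpha\cdot\delta=\delta^2=0$ gives $t_\alpha(x)^2=x^2$. Thus $t_\alpha$ is an isometry, and $\det t_\alpha=\pm1$. As $\alpha\cdot K_X=0$, the integer $\alpha^2$ is even by Riemann--Roch. Hence $t_\alpha$ maps $N$ into itself, and therefore onto itself. It fixes each $D_i$ because $D_i\cdot\delta=D_i\cdot\alpha=0$. Consequently it fixes $\delta$ and permutes $\M$, and so it preserves $\Eff(X)$ by Lemma \ref{lem:cones}(b).
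\end{proof}

\section{Finiteness results}

This section uses only the lattice $N$ and the classes $\delta$ and $e_0$. For $v\in\delta^\perp$ set
$$\|v\|\coloneqq\sqrt{-v^2}.$$
By \eqref{eq:hodge}, this is the pullback of a Euclidean norm on $\delta^\perp/\R\delta$. We call a set $B\subseteq H$ \emph{bounded modulo $\delta$} if $\|x-y\|$ is bounded for $x,y\in B$. For all $x,y\in H$ we have
\begin{equation}\label{eq:distance}
2\,x\cdot y=x^2+y^2+\|x-y\|^2.
\end{equation}
Moreover, $(x+t\delta)^2=x^2+2t$ for $t\in\R$, hence
\begin{equation}\label{eq:injective}
\|x-y\|=0\ \text{ and }\ x^2=y^2\quad\Longrightarrow\quad x=y.
\end{equation}

The next lemma will be applied both to $\M$ and to an orbit of a group.

\begin{lem}\label{lem:nearest}
Let $m$ be a positive integer, and let $S\subseteq H\cap\frac1mN$ be a non-empty set whose elements all have the same square. Let $B\subseteq H$ be bounded modulo $\delta$. Then there is a finite subset $S_B\subseteq S$ such that, for every $x\in B$, the function $s\mapsto x\cdot s$ on $S$ attains its minimum at a point of $S_B$.
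\end{lem}

\begin{proof}
Fix $s_0\in S$, choose $r>0$ with $\|x-s_0\|\leq r$ for all $x\in B$, and set
$$S_B\coloneqq\{s\in S\mid \|s-s_0\|\leq2r\}.$$
The map $S\to\delta^\perp/\R\delta$ given by $s\mapsto s-s_0$ is injective by \eqref{eq:injective}. It takes values in the image of $\delta^\perp\cap\frac1mN$, which is a lattice since $\delta\in N$. Hence $S_B$ is finite. If $x\in B$ and $s\in S\setminus S_B$, then $\|x-s\|>r\geq\|x-s_0\|$, and so $x\cdot s>x\cdot s_0$ by \eqref{eq:distance}.
\end{proof}

We also need a centre for the Dirichlet domain.

\begin{lem}\label{lem:centre}
There is a rational class $h\in H$ with trivial stabiliser in $\Cr(X)$.
\end{lem}

\begin{proof}
The stabiliser $\Gamma\subseteq\Cr(X)$ of $e_0$ acts faithfully on the negative definite lattice $N\cap\{e_0,\delta\}^\perp$, hence it is finite. As $H$ spans $V$, the fixed locus in $H$ of a non-trivial element of $\Gamma$ is a proper affine subspace. Choose a rational $h\in H$ outside these finitely many subspaces, with $\|h-e_0\|<\frac12$.

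If $g\in\Cr(X)$ fixes $h$, then $\|g(e_0)-e_0\|\leq\|g(e_0-h)\|+\|h-e_0\|<1$. The integer $\|g(e_0)-e_0\|^2$ is therefore zero. Thus $g\in\Gamma$ by \eqref{eq:injective}, and $g=1$ by the choice of $h$.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}

We prove a more precise statement, which identifies the fundamental domain and also applies to other groups, for instance to $\Cr(X)$.

\begin{thm}\label{thm:dirichlet}
Let $X$ be a generic Sakai surface. Let $G\subseteq\Cr(X)$ be a subgroup containing $t_\alpha$ for all $\alpha$ in a subgroup $L'\subseteq L$ of finite index, and let $h$ be as in Lemma \ref{lem:centre}. Then
$$\Pi\coloneqq\{x\in\Nef(X)\mid x\cdot h\leq x\cdot g(h)\text{ for all }g\in G\}$$
is a rational polyhedral fundamental domain for the action of $G$ on $\Nef(X)$.
\end{thm}

\begin{proof}
The set $\Pi$ is a convex cone containing $\delta$. Since $h$ is rational and $G$ acts by isometries of $N$ fixing $\delta$, the orbit $S\coloneqq G\cdot h$ satisfies the assumptions of Lemma \ref{lem:nearest}.

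\medskip

\emph{Step 1.}
We first check that $\Pi$ is a fundamental domain.

Let $x\in\Nef(X)\cap H$. By Lemma \ref{lem:nearest} for $B=\{x\}$, some $g\in G$ minimises $x\cdot g(h)$, and then $g^{-1}(x)\in\Pi$. Together with \eqref{eq:boundary}, this shows that the translates of $\Pi$ cover $\Nef(X)$.

If $x\in\Pi\cap g(\Pi)$ for some $g\in G$, then
$$x\cdot h\leq x\cdot g(h)=g^{-1}(x)\cdot h\leq g^{-1}(x)\cdot g^{-1}(h)=x\cdot h.$$
Thus $\Pi\cap g(\Pi)$ lies in $\big(g(h)-h\big)^\perp$, which is a hyperplane when $g\neq1$.

\medskip

\emph{Step 2.}
Next we find a rational polyhedron $B\subseteq H$ which contains $\Pi\cap H$ and is bounded modulo $\delta$.

Let $\alpha_1,\dots,\alpha_k$ be a basis of $L'$, and set
$$B\coloneqq\big\{x\in H\ \big|\ x\cdot D_i\geq0\text{ and }|(x-h)\cdot\alpha_j|\leq\tfrac12\|\alpha_j\|^2\text{ for all }i,j\big\}.$$
A class $x\in\Pi\cap H$ is nef, and by \eqref{eq:translation} it satisfies
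$$0\leq x\cdot t_{\pm\alpha_j}(h)-x\cdot h=\pm(x-h)\cdot\alpha_j+\tfrac12\|\alpha_j\|^2.$$
Hence $\Pi\cap H\subseteq B$.

For $x\in B$ we have $\sum n_i(x\cdot D_i)=1$, so $0\leq x\cdot D_i\leq1$. Therefore, the linear forms $v\mapsto v\cdot D_i$ and $v\mapsto v\cdot\alpha_j$ on $\delta^\perp/\R\delta$ are bounded on the image of $B-h$. It suffices to show that these forms have no common zero other than the origin. If $v\in\delta^\perp$ is orthogonal to all $D_i$, then $v$ lies in $L\otimes\R$, which is spanned by the $\alpha_j$. If $v$ is also orthogonal to all $\alpha_j$, then $v^2=0$, and $v\in\R\delta$ by \eqref{eq:hodge}.

\medskip

\emph{Step 3.}
Finally, we deduce that $\Pi$ is rational polyhedral.

Let $\M_B\subseteq\M$ and $S_B\subseteq S$ be the finite sets given by Lemma \ref{lem:nearest}. By Lemma \ref{lem:cones}(b), a class $x\in B$ is nef if and only if $x\cdot e\geq0$ for all $e\in\M$. Hence Step 2 gives
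$$\Pi\cap H=\{x\in B\mid x\cdot e\geq0\text{ for }e\in\M_B,\ \ x\cdot s\geq x\cdot h\text{ for }s\in S_B\}.$$
This is a rational polyhedron, and it is non-empty by Step 1. Write it as $P+\mathcal C$ as in (F3), and fix $p\in P$. Each $v\in\mathcal C$ lies in $\delta^\perp$ and is the limit of the nef classes $\frac1n(p+nv)$, so $\mathcal C\subseteq\R_{\geq0}\delta$ by \eqref{eq:boundary}. Using \eqref{eq:boundary} once more, we conclude that $\Pi$ is spanned by $\delta$ and the vertices of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:translations} we may apply Theorem \ref{thm:dirichlet} with $G=\Cr(X,D)$ and $L'=L$, and $\Nef(X)=\Nef^e(X)$ by Lemma \ref{lem:cones}(a).
\end{proof}

The following two remarks compare our approach with \cite{LSX26b}; neither is used in the proofs.

\begin{rem}
A central step there is that, for generic $X$, the group $\Cr(X,D)$ has finitely many orbits on the classes of $(-1)$-curves \cite[Theorems 6.1 and 7.1]{LSX26b}. This also follows from Lemma \ref{lem:translations}. Since $D\cdot e=1$, a $(-1)$-curve $e$ meets exactly one $D_i$, with intersection number $1$. If a $(-1)$-curve $e'$ meets the same component, then $e'-e\in L$, and $t_{e'-e}(e)=e'$ by \eqref{eq:injective}.
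\end{rem}

\begin{rem}
In type $A_6^{(1)}$, and in the notation of \cite{LSX26b}, that paper takes $\Cr(X,D)$ to be $G_0\coloneqq\langle(r_0r_1)^7\rangle\cdot\langle r_0',r_1'\rangle$. This is in fact a proper subgroup. Indeed, $\beta\coloneqq\frac12(\alpha_1+\alpha_1')$ is integral, so it lies in $L$. The map $t_\beta$ shifts the function $x\cdot\alpha_1$ on $H$ by $-7$, whereas $G_0$ shifts it only by multiples of $14$. Theorem \ref{thm:dirichlet} applies to both groups, since $G_0$ contains $t_\alpha$ for all $\alpha\in\Z\alpha_1+\Z\alpha_1'+\Z\delta$.
\end{rem}

\section{Proof of Theorem \ref{thm:nongeneric}}\label{sec:nongeneric}

We exhibit a $G$-invariant linear function which is unbounded on $\Nef(X)\cap H$, but bounded on $\Pi\cap H$ for every polyhedral cone $\Pi\subseteq\Nef(X)$. Step 2 below is a variant, with nef classes in place of $(-1)$-curves, of the construction in \cite[Proposition 3.2 and Lemma 4.2]{LSX26c}.

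\begin{proof}[Proof of Theorem \ref{thm:nongeneric}]
By Lemma \ref{lem:cones}(a) we have $\Nef^e(X)=\Nef(X)$. Distinct $(-2)$-curves $C$ and $C'$ satisfy $\|C\|^2=\|C'\|^2=2$ and $\|C-C'\|^2\geq4$. Since spheres in $\delta^\perp/\R\delta$ are compact, there are only finitely many $(-2)$-curves. Let $\theta$ be the sum of their classes.

\medskip

\emph{Step 1.}
Let $\Pi\subseteq\Nef(X)$ be a polyhedral cone. By \eqref{eq:boundary}, each of its finitely many generators $x$ satisfies either $x\cdot\delta>0$ or $x\cdot\delta=x\cdot\theta=0$. Hence there is a constant $c$ such that
\begin{equation}\label{eq:bound}
x\cdot\theta\leq c\,(x\cdot\delta)\quad\text{for all }x\in\Pi.
\end{equation}

\medskip

\emph{Step 2.}
We claim that $x\cdot\theta$ is unbounded on $\Nef(X)\cap H$.

Let $C_1,\dots,C_\ell$ be the internal $(-2)$-curves, where $\ell\geq1$. Suppose that their intersection matrix is singular. Then $(\sum a_jC_j)^2=0$ for some integers $a_j$, not all zero, and the effective divisor $Z\coloneqq\sum|a_j|C_j$ satisfies $Z^2\geq0$. By \eqref{eq:hodge} we get $Z\equiv mD$ for some $m>0$, and $m=Z\cdot e_0$ is an integer. As $X$ is rational, $Z\sim mD$. But $Z$ is disjoint from $D$, so $h^0(X,mD)\geq2$, which contradicts $\kappa(X,{-}K_X)=0$.

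Therefore, there is $v\in\sum\R C_j$ with $v\cdot C_j=1$ for all $j$. Note that $v\cdot D_i=0$ for all $i$. Fix $y\in\Nef(X)\cap H$, and for each $n\geq1$ set
$$x_n\coloneqq y+nv+b_n\delta\in H,$$
where $b_n\in\R$ is chosen so that $x_n^2=1$. Then $x_n\cdot D_i\geq0$ and $x_n\cdot C_j\geq n$, and \eqref{eq:distance} gives $2\,x_n\cdot e=\|x_n-e\|^2\geq0$ for all $e\in\M$. Thus $x_n$ is nef by Lemma \ref{lem:cones}(a), and $x_n\cdot\theta\geq n$.

\medskip

\emph{Step 3.}
We show that every $g\in G$ fixes $\delta$ and $\theta$.

By Steps 1 and 2 the cone $\Nef(X)$ is not polyhedral. Hence, by Lemma \ref{lem:cones}(a), there are infinitely many classes of $(-1)$-curves. By the same lemma and by (F1), the map $g$ permutes the set of rays spanned by $(-1)$-curves or $(-2)$-curves. Since there are only finitely many of the latter and $g$ preserves squares, there are distinct classes of $(-1)$-curves $e_1,e_2,\dots$ such that each $g(e_n)$ is again the class of a $(-1)$-curve.

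Fix a norm $|\cdot|$ on $V$. Then $|e_n|\to\infty$, and after passing to a subsequence, $e_n/|e_n|$ converges to some $z\neq0$. From $e_n^2={-}1$ and $e_n\cdot\delta=g(e_n)\cdot\delta=1$ we obtain
$$z^2=g(z)^2=0\quad\text{and}\quad z\cdot\delta=g(z)\cdot\delta=0.$$
By \eqref{eq:hodge}, both $z$ and $g(z)$ lie in $\R\delta$. Thus $g(\delta)=\lambda\delta$ for some $\lambda\in\R$, and $\lambda=g(\delta)\cdot g(e_1)=1$. It follows that $g$ permutes those of the rays above which lie in $\delta^\perp$. So it permutes the classes of $(-2)$-curves, and $g(\theta)=\theta$.

\medskip

\emph{Step 4.}
Let $\Pi\subseteq\Nef(X)$ be a polyhedral cone. By Step 3, the inequality \eqref{eq:bound} holds on every translate $g(\Pi)$ with the same constant $c$. By Step 2, these translates do not cover $\Nef(X)$.
\end{proof}

\begin{rem}
To recover the existence statement in \cite[Theorem D]{LSX26b} we need one non-generic Sakai surface. On a smooth cubic $E\subseteq\pr^2$, choose distinct points $p_1,\dots,p_9$ such that $p_1,p_2,p_3$ are collinear and $\mathcal O_E(3)\otimes\mathcal O_E({-}\sum p_i)$ is not torsion. Let $X$ be the blowup of these points and let $D$ be the strict transform of $E$. Then $\mathcal O_D(D)$ is a non-torsion line bundle of degree $0$, so $h^0(X,mD)=1$ for all $m\geq0$ by induction on $m$. Hence $X$ is a Sakai surface, and the strict transform of the line through $p_1,p_2,p_3$ is an internal $(-2)$-curve.
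\end{rem}

\end{document}
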